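\documentclass[11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\xb}{\mathbf{x}}
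\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Schu}{Schu}
\DeclareMathOperator{\Fam}{Fam}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Langlands duality for $p$-cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multiplication by the longest element permutes the Kazhdan--Lusztig cells of a Weyl group, but not its $p$-cells. We prove that this symmetry is replaced, for every prime $p$, by a canonical bijection between the two-sided $p$-cells of Langlands dual root systems. The bijection twists $p$-families by the sign character, matches $p$-special representations, and transforms the eigenvalues of the half twist by the same rule as in characteristic zero. The reason is that two-sided $p$-cells are intrinsic to the homotopy category of the Hecke category: they index its minimal thick ideals, and the closed points of its Balmer spectrum. As a consequence, the coincidences between types $B_n$ and $C_n$ that Gibson found for $n\le 6$ hold in every rank.
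\end{abstract}

\maketitle
\tableofcontents

\section{A duality for $p$-cells}\label{sec:intro}

Elias and Jensen \cite{EJ} proposed that the half twist governs the $p$-cells of a Weyl group much as it governs Kazhdan--Lusztig cells. They also listed tools that the modular theory lacks, among them an $\ab$-function and the symmetry $w\mapsto w_0w$. In this paper we recover the symmetry, on two-sided cells, in all types and for all primes. It does not act on the $p$-cells of one root system. Instead it carries them to the $p$-cells of the dual root system.

This chapter states the results, and assumes some familiarity with cells and with the Hecke category. The remaining chapters contain the proofs.

\subsection{Duality for the Kazhdan--Lusztig basis}

Let $(W,S)$ be a finite Weyl group with longest element $w_0$. Let $\HB$ be its Hecke algebra over $\mathbb{Z}[v^{\pm1}]$, with standard basis $\{H_w\}$, quadratic relation $H_s^2=(v^{-1}-v)H_s+1$, and Kazhdan--Lusztig basis $\{b_w\}$. The \emph{half twist} is $H_{w_0}$, and its square, the \emph{full twist}, is central. We order cells so that $w_0$ is at the bottom. The \emph{family} $\Fam(\la)$ of a two-sided cell $\la$ is the set of irreducible representations of $W$ occurring in its cell module at $v=1$. The families partition $\Irr W$.

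Here is the statement that we wish to carry over to characteristic $p$.

\begin{thm}\label{thm:classical}
If $\la$ is a two-sided Kazhdan--Lusztig cell then so is $w_0\la$, and $\Fam(w_0\la)=\Fam(\la)\ot\sgn$. There is an involution $\Schu$ of $\la$ such that $H_{w_0}b_w\equiv(-1)^{\cb(\la)}v^{\xb(\la)}b_{\Schu(w)}$ modulo lower cells, where
\begin{equation}\label{eq:cx}
\cb(\la)=\ab(w_0\la),\qquad \xb(\la)=\ab(w_0\la)-\ab(\la).
\end{equation}
\end{thm}

The first sentence goes back to \cite{KL} and \cite[Chapter 5]{Lu}. The second is a theorem of Mathas \cite{Mat}, in which $\ab$ is Lusztig's $\ab$-function.

\subsection{Duality for the $p$-canonical basis}

Fix a prime $p$ and a root system $\Phi$ with Weyl group $W$. Let $\HC$ be the Hecke category of $\Phi$ in characteristic $p$. Its indecomposable objects are the grading shifts $C_w(n)$ of objects $C_w$, $w\in W$, whose classes $c_w$ form the $p$-canonical basis. From now on a \emph{cell} is a cell for this basis, and $\Fam(\la)$ is defined as before. Cells depend on $\Phi$, and not only on $W$.

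\begin{ex}\label{ex:C2}
Take type $C_2$ and $p=2$, with the conventions of \cite{EJ}. The two-sided cells are
\[ \{w_0\}<\{t,st,ts,sts,tst\}<\{s\}<\{1\}. \]
The set $w_0\{s\}=\{tst\}$ is not a cell. The family of $\{s\}$ consists of the character $(s,t)\mapsto(1,-1)$, and its twist by $\sgn$ is not a family.
\end{ex}

To state the duality we first need $\cb$ and $\xb$ to be defined. Let $\DC=K^b(\HC)$, let $\HT\in\DC$ be the Rouquier complex of $w_0$, and let $\FT=\HT\ot\HT$. We use the usual convention for the homological shift, so an object $B[-c]$ with $B\in\HC$ sits in degree $c$.

\begin{prop}\label{prop:HT}
For each two-sided cell $\la$ there are integers $\xb(\la)$ and $\cb(\la)\ge0$, and an involution $\Schu$ of $\la$ preserving its left cells, with the following property. For $w\in\la$, the minimal complex of $\HT\ot C_w$ consists of one copy of $C_{\Schu(w)}(\xb(\la))$ in degree $\cb(\la)$, together with terms in strictly lower cells.
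\end{prop}

This gives the congruence in \cite[Conjecture 1.5]{EJ}, and \cite[Conjecture 1.17]{EJ} modulo lower cells. Those conjectures also say that $\cb$ is monotone and that the lower terms lie in lower degrees. We neither prove nor use these two assertions.

Following Kildetoft and Mazorchuk \cite{KM}, Jensen \cite[\S3]{J} attached to $\la$ a \emph{$p$-special representation} $E_\la\in\Fam(\la)$. In the module of any left cell in $\la$, it is the unique constituent affording the Perron--Frobenius eigenvalue of $\sum_wc_w$ at $v=1$. He showed that $\la$ contains exactly $\dim E_\la$ left cells.

For $E\in\Irr W$, let $E^\epsilon$ be the representation obtained by applying the Galois conjugation $v\mapsto-v$ to the corresponding Hecke algebra module (see \S\ref{ss:eigen}), and put $E^\dagger=E^\epsilon\ot\sgn$. For irreducible $W$ one has $E^\epsilon=E$, except in dimension $512$ for $E_7$ and $4096$ for $E_8$. Our main theorem is the following.

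\begin{thm}\label{thm:main}
For every $\Phi$ and every $p$ there is a bijection $\la\mapsto\la^\vee$ from the two-sided cells of $\Phi$ to those of the dual root system $\Phi^\vee$, such that:
\begin{enumerate}
\item $\Fam(\la^\vee)=\Fam(\la)\ot\sgn$. In particular $|\la^\vee|=|\la|$.
\item $\xb(\la^\vee)=-\xb(\la)$ and $\cb(\la^\vee)=\cb(\la)-\xb(\la)$.
\item The involutions $\Schu$ of $\la$ and of $\la^\vee$ have the same number of fixed points.
\item $E_{\la^\vee}=E_\la^\dagger$. In particular $\la$ and $\la^\vee$ contain the same number of left cells.
\end{enumerate}
\end{thm}

Property (1) determines the bijection, and shows that $\la^{\vee\vee}=\la$. In simply laced types, including $E_7$ and $E_8$ at bad primes, it says that tensoring with $\sgn$ permutes the $p$-families.

If one defines $\ab(\la):=\cb(\la^\vee)$, then (2) says that \eqref{eq:cx} holds in characteristic $p$, with $\la^\vee$ in place of $w_0\la$. Elias and Jensen tentatively suggested $\cb-\xb$ as a modular $\ab$-function. We see that this number is non-negative, and is itself a homological shift of the half twist, on the dual side.

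\begin{ex}
We continue Example \ref{ex:C2}. The values of $(\xb,\cb)$ on the four cells are $(-4,0)$, $(0,1)$, $(0,2)$, $(4,4)$, by \cite{EJ}. The cells of $\Phi^\vee$ are obtained by exchanging $s$ and $t$. Duality swaps $\{w_0\}$ with $\{1\}$, sends $\{s\}$ to $\{t\}$, and matches the two cells of size five. It reverses the order of the outer two cells and preserves the order of the inner two. So, unlike $\la\mapsto w_0\la$, it is not an anti-isomorphism of posets.
\end{ex}

Part (4) rests on a description of $E_\la$ which is familiar for Lusztig's special representations. Let $b(E)$ be the least $n$ such that $E$ occurs in the $n$-th symmetric power of the real reflection representation.

\begin{thm}\label{thm:special}
If $E\in\Fam(\la)$ and $E\ne E_\la$, then $b(E)>b(E_\la)$.
\end{thm}

\subsection{Numerics}

In the appendix to \cite{EJ}, Gibson tabulated five statistics of $p$-cells. He noticed that they agree in types $B_n$ and $C_n$ for $n\le6$, although the cells differ, and left open whether this persists. It does, by Theorem \ref{thm:main}.

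\begin{cor}
For all $n$ and $p$, types $B_n$ and $C_n$ have the same numbers of left cells, of two-sided cells, of distinct pairs $(\xb,(-1)^{\cb})$, and of elements fixed, or moved, by $\Schu$.
\end{cor}

\begin{ex}
Here is the bijection for $n=3$ and $p=2$, with data read off from that appendix. Each column is a pair of dual cells, and a cell is named by one of its elements.
\[\small\setlength{\arraycolsep}{4pt}
\begin{array}{r|cccccccc}
\text{cell of }C_3&\mathrm{id}&1&3&13&121&1213&2323&w_0\\
(\xb,(-1)^{\cb})&(9,-)&(3,-)&(3,+)&(1,-)&(-3,-)&(-1,+)&(-3,-)&(-9,+)\\ \hline
\text{cell of }B_3&w_0&2323&121321&121&3&13&1&\mathrm{id}\\
(\xb,(-1)^{\cb})&(-9,+)&(-3,+)&(-3,-)&(-1,+)&(3,+)&(1,-)&(3,+)&(9,-)\\ \hline
\text{size}&1&4&10&9&1&9&13&1\\
\text{left cells}&1&2&3&3&1&3&3&1
\end{array}
\]
\end{ex}

\subsection{Cells in the homotopy category}

Koszul duality relates the homotopy categories for $\Phi$ and $\Phi^\vee$. However, it sends the objects $C_w$ to complicated complexes, so the definition of cells cannot be transported through it. We need a description of cells which does not mention the subcategory $\HC\subset\DC$.

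A \emph{thick subcategory} will mean a full triangulated subcategory closed under summands and grading shifts. A \emph{thick ideal} of $\DC$ is a thick subcategory closed under tensoring with $\DC$ on both sides. For example, the complexes homotopy equivalent to one with all terms in cells $\le\la$ form a thick ideal $\DC_{\le\la}$. Write $\Hom^{\bullet\bullet}(X,Y)=\bigoplus_{n,i}\Hom(X,Y(n)[i])$.

\begin{defn}\label{def:K}
Let $\KC_\la$ consist of those $X\in\DC_{\le\la}$ for which $\Hom^{\bullet\bullet}(C_y,X)$ is finite dimensional for all $y$, and is zero unless $y\ge\la$.
\end{defn}

\begin{thm}\label{thm:minimal}
\leavevmode
\begin{enumerate}
\item The $\KC_\la$ are nonzero thick ideals, any two of which intersect in zero. Every nonzero thick ideal of $\DC$ contains one of them. Thus two-sided cells are in bijection with minimal nonzero thick ideals.
\item As a thick subcategory, $\KC_\la$ is generated by objects $K_w$, $w\in\la$, satisfying
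\begin{equation}\label{eq:eigen}
\HT\ot K_w\cong K_{\Schu(w)}(\xb(\la))[-\cb(\la)].
\end{equation}
\item The classes $[K_w]$, $w\in W$, form a basis of $\mathbb{Q}(v)\ot\HB$.
\end{enumerate}
\end{thm}

There are no lower terms in \eqref{eq:eigen}. So the full twist has an eigenbasis which lifts to \emph{bounded} complexes on which $\FT$ acts by a shift. We do not claim that these isomorphisms come from eigenmaps, and \cite[Conjecture 1.24]{EJ} on the existence of eigenmaps is not addressed here.

A proper thick ideal $\PC$ is \emph{prime} if, for thick ideals, $\IC\ot\IC'\subset\PC$ forces $\IC\subset\PC$ or $\IC'\subset\PC$. The primes form the noncommutative Balmer spectrum \cite{NVY}, whose closed points are the minimal primes.

\begin{cor}\label{cor:Balmer}
The map $\la\mapsto\PC_\la=\{X\mid X\ot\KC_\la=0\}$ is a bijection from two-sided cells to closed points of the Balmer spectrum of $\DC$.
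\end{cor}

The categorical form of Theorem \ref{thm:main} is Theorem \ref{thm:koszul}: Koszul duality identifies the non-equivariant versions of $\KC_\la$ and $\KC_{\la^\vee}$.

\subsection{Outline and earlier work}

In \S\ref{sec:modules} we construct the objects $K_w$ and prove a splitting lemma for morphisms between them. In \S\ref{sec:ideals} we deduce Proposition \ref{prop:HT}, Theorem \ref{thm:minimal} and Corollary \ref{cor:Balmer}. In \S\ref{sec:koszul} we prove parts (1)--(3) of Theorem \ref{thm:main}. In \S\ref{sec:special} we prove Theorem \ref{thm:special} and part (4).

The main external input is modular Koszul duality, due to Achar, Makisumi, Riche and Williamson \cite{AMRW}, in the form proven by Riche and Vay \cite{RV}, which allows $p=2$. Lemma \ref{lem:duflo} is a version of the Duflo involution of Mazorchuk and Miemietz \cite{MM}. Lemma \ref{lem:split} is a version of the projectivity theorem of Kildetoft, Mackaay, Mazorchuk and Zimmermann \cite{KMMZ}, from which we take the idea of using the Perron--Frobenius theorem. We reprove both in the form we need.

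In characteristic zero the analogues of the $K_w$ are translated simple modules in category $\mathcal{O}$, and Mazorchuk \cite{Maz} showed that Koszul--Ringel duality permutes such modules. We match only the subcategories that the $K_w$ generate, since the Koszulity behind his result is not available. Characteristic zero relatives of Proposition \ref{prop:HT} are in \cite{Lo} and, for type $A$, in \cite{EH}. In characteristic $p$, Miemietz, Roth and Tubbenhauer \cite{MRT} recently determined how the subregular and submaximal cells split in all classical types.

\section{The Hecke category and its modules}\label{sec:modules}

\subsection{Setup and notation}

Let $\Bbbk$ be a field of characteristic $p$. Choose a root datum for $\Phi$ in which all simple roots and simple coroots are primitive; this can always be arranged by enlarging the lattices. The resulting realization over $\Bbbk$ and its dual both satisfy Demazure surjectivity. Let $\HC$ be the diagrammatic Hecke category of this realization, with unit $\one$ and polynomial ring $R$. The basis $\{c_w\}$ depends only on $\Phi$ and $p$ \cite{JW}. We have $[B(1)]=v[B]$, and we write $\Hom^\bullet(B,B')=\bigoplus_n\Hom(B,B'(n))$. We often omit the symbol $\ot$.

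We use the following facts from \cite{EW}. The category $\HC$ is Krull--Schmidt. Each $\Hom^\bullet(B,B')$ is free of finite rank as a right $R$-module. Rotation of diagrams gives two-sided duals $B^*$, with $C_w^*\cong C_{w^{-1}}$, and these extend to $\DC$. The vertical flip $\mathbb{D}$ is a contravariant monoidal involution with $\mathbb{D}(C_w(n))\cong C_w(-n)$. The horizontal flip reverses tensor products and sends $C_w$ to $C_{w^{-1}}$.

We write $y\le_Lz$ if a shift of $C_y$ is a summand of some $BC_z$, and similarly for $\le_R$ and the two-sided preorder $\le$. By \cite[Corollary 4.8]{J},
\begin{equation}\label{eq:A}
\text{distinct left cells in the same two-sided cell are incomparable for }\le_L.
\end{equation}
The same holds on the right. Hence the two-sided equivalence relation is generated by $\sim_L$ and $\sim_R$. We write $\HC_{\le\la}$ and $\HC_{<\la}$ for the additive subcategories given by the indicated cells.

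Let $\ov\HC$ have the same objects as $\HC$, with graded morphism spaces $\Hom^\bullet(B,B')\ot_R\Bbbk$. Let $\bD=K^b(\ov\HC)$. This is a left module category over $\DC$, and we denote the natural functor $\DC\to\bD$ by $Z\mapsto\ov Z$. It preserves minimal complexes, and identifies both Grothendieck groups with $\HB$.

\subsection{Rouquier complexes}

For $s\in S$ write $B_s=C_s$. The Rouquier complex $F_s$ and its inverse sit in distinguished triangles
\begin{equation}\label{eq:tri}
F_s\to B_s\to\one(1)\to,\qquad \one(-1)\to B_s\to F_s^{-1}\to,
\end{equation}
and $B_sF_s^{\pm1}\cong B_s(\mp1)$. For a reduced expression $w=s_1\cdots s_m$, put $\Delta_w=F_{s_1}\cdots F_{s_m}$ and $\nabla_w=F_{s_1}^{-1}\cdots F_{s_m}^{-1}$. Up to isomorphism these depend only on $w$. We have $[\Delta_w]=H_w$, $\HT=\Delta_{w_0}$ and $\mathbb{D}(\HT)=\HT^{-1}=\nabla_{w_0}$. Rouquier's formula says that
\begin{equation}\label{eq:rouq}
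\Hom(\ov\Delta_x,\ov\nabla_y(n)[i])=\begin{cases}\Bbbk&\text{if }x=y\text{ and }n=i=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
See \cite{ARV} for all of this in our generality.

It follows from \eqref{eq:tri} that $B_s\Delta_w$ is an extension of grading shifts of $\Delta_w$ and $\Delta_{sw}$, and likewise for $\nabla$. Therefore
\begin{equation}\label{eq:filt}
\begin{gathered}
\text{every Bott--Samelson object is an iterated extension of objects }\Delta_w(n),\\
\text{and also an iterated extension of objects }\nabla_w(n).
\end{gathered}
\end{equation}
For the same reason $\Delta_y$ lies in the thick subcategory generated by the $\nabla_x$ with $x\le y$ in the Bruhat order. So $\Hom^{\bullet\bullet}(\ov\Delta_x,\ov\Delta_y)=0$ unless $x\le y$ in that order. Since $\Delta_x$ is invertible, $\Hom^{\bullet\bullet}(\ov\Delta_x,\ov\Delta_x)=\Bbbk$.

\subsection{Modules}

Let $\Theta=\bigoplus_{w\in W}C_w$ and $\Lambda=\End^\bullet(\Theta)$. The right action of $R$ is central in $\Lambda$, and $\ov\Lambda=\Lambda\ot_R\Bbbk$ is finite dimensional. A \emph{module} is a finitely generated graded right $\Lambda$-module. We identify $\HC$ with the projective modules, and $\ov\HC$ with the projective $\ov\Lambda$-modules. Thus $\DC\subset D^b(\Lambda)$ and $\bD\subset D^b(\ov\Lambda)$. Let $L_w$ be the simple top of $C_w$.

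\begin{lemma}
We have $\bD=D^b(\ov\Lambda)$, and $\DC$ contains every finite dimensional module.
\end{lemma}

\begin{proof}
Start with $M\in D^b(\ov\Lambda)$. Running through $w\in W$ by decreasing length, replace $M$ by the cone of the evaluation map $\Hom^{\bullet\bullet}(\ov\Delta_w,M)\ot\ov\Delta_w\to M$. The final object receives no nonzero maps from shifts of any $\ov\Delta_w$. By \eqref{eq:filt} it receives none from shifts of $\ov\Lambda$, so it is zero. Hence the original $M$ lies in $\bD$. Each $L_w$ now has a finite projective resolution over $\ov\Lambda$, and $\ov\Lambda$ has one over $\Lambda$, namely the Koszul complex.
\end{proof}

For $B\in\HC$, the functor $B\ot(-)$ extends to a right exact functor on modules, with $\Hom^\bullet(C,BM)=\Hom^\bullet(B^*C,M)$ for $C\in\HC$. This formula shows that it is exact and preserves finite dimensionality. It is biadjoint to $B^*\ot(-)$. By exactness, for $X\in\DC$ and $M$ finite dimensional, the object $X\ot M\in\DC$ is represented by the complex of modules with terms $X^iM$. The same holds for tensoring on the right.

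The formula also shows that, ignoring shifts, the multiplicity of $L_z$ in $C_xL_y$ is the multiplicity of $C_y$ in $C_{x^{-1}}C_z$. Consequently
\begin{equation}\label{eq:simple}
C_xL_y\ne0\iff y^{-1}\le_Lx,\qquad\quad L_z\text{ occurs in }C_xL_y\implies y\le_Lz.
\end{equation}
Finally, there is a duality $M\mapsto M^\circ$ on finite dimensional modules, where $\Hom(C,M^\circ)$ is the vector space dual of $\Hom(\mathbb{D}C,M)$. It satisfies $L_w^\circ\cong L_w$ and $(C_xM)^\circ\cong C_xM^\circ$.

\subsection{The objects $K_w$}

Fix a left cell $\LC$, contained in the two-sided cell $\la$.

\begin{lemma}\label{lem:duflo}
There is a simple module $L$ with the following properties.
\begin{enumerate}
\item For $z\in\LC$, the module $K_z:=C_zL$ is a nonzero quotient of $C_z$. The quotient maps are natural for morphisms between shifts of these $C_z$.
\item $C_yL\ne0$ if and only if $\LC\le_Ly$. In particular $C_yL=0$ if $y\not\ge\la$ or $y\in\la\setminus\LC$.
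\item For $z\in\LC$, the module $L_z$ is the image of a map from $K_z$ to a shift of $K_z$.
\item For $y,z\in\LC$, there is a surjection $BL_y\to L_z$ with $B\in\HC$.
\end{enumerate}
Moreover $\la=\la^{-1}$.
\end{lemma}

\begin{proof}
Choose a composition series $0=M_0\subset\dots\subset M_n=M$ of the finite dimensional module $M=\one\ot_R\Bbbk$. For $z\in\LC$, let $i$ be minimal with $C_z(M/M_i)=0$. Then $i\ge1$, since $C_zM=C_z\ot_R\Bbbk\ne0$. The objects of $\HC$ killing a given module are closed under summands and left multiplication, so $i$ is independent of $z\in\LC$. Put $L=M_i/M_{i-1}$. The maps
\[ C_z\twoheadrightarrow C_z(M/M_{i-1})\xleftarrow{\ \sim\ }C_zL \]
prove (1).

Say $L$ is a shift of $L_d$. The surjection $C_zL\to L_z$ gives by adjunction an injection $L\to C_{z^{-1}}L_z$. By \eqref{eq:simple} these maps give $d\le_Lz\le_Ld$, so $d\in\LC$. Since $C_dL\ne0$ we have $d^{-1}\le_Ld$, and inverting gives $d\le_Rd^{-1}$. Thus $\la=\la^{-1}$, and $d^{-1}\in\LC$ by \eqref{eq:A}. Now (2) follows from \eqref{eq:simple} and \eqref{eq:A}.

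The module $K_z^\circ$ is a shift of $K_z$, and it contains $L_z$. This gives (3). For (4), dualize $L\hookrightarrow C_{y^{-1}}L_y$ to get a surjection from $C_{y^{-1}}L_y$ onto a shift of $L$, and then tensor with a shift of $C_z$.
\end{proof}

Let $\MC$ be the full subcategory of modules consisting of finite direct sums of the $K_z(n)$, $z\in\LC$. By (2) and \eqref{eq:A}, it is stable under left multiplication by $\HC$, which acts with the structure constants of the cell module of $\LC$, and it is killed by $\HC_{<\la}$.

The module $K_z$ has simple top $L_z$. So a map between indecomposable objects of $\MC$ is either an isomorphism, or is \emph{radical}, meaning that it induces zero on tops. By Gaussian elimination every morphism $f$ in $\MC$ is isomorphic to $\mathrm{id}_N\oplus f'$ with $f'$ radical. The object $N$ is determined by $f$, because its top is the image of the map induced by $f$ on tops. We call $f$ \emph{split} if $f'=0$, or equivalently if its image has dimension $\dim N$. Sums and summands of split morphisms are split, and so are their tensor products with objects of $\HC$.

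\begin{lemma}\label{lem:split}
If $B\in\HC_{\le\la}$, then $B\ot f$ is split for every morphism $f$ in $\MC$.
\end{lemma}

\begin{proof}
For $y,z\in\LC$, let $m_{yz}>0$ be the number of shifts of $C_y$ in $\Theta C_z$. By the Perron--Frobenius theorem there are positive numbers $\rho,\phi_z,\omega_z$ with
\[ \sum_y\phi_ym_{yz}=\rho\phi_z,\qquad\sum_zm_{yz}\omega_z=\rho\omega_y. \]
Extend $K_z(n)\mapsto\phi_z$ to an additive function $\phi$ on objects of $\MC$, so that $\phi(\Theta N)=\rho\phi(N)$. For $f\cong\mathrm{id}_N\oplus f'$ as above, put $\rk f=\phi(N)$. Then
\[ \rk(\Theta f)=\rho\rk f+\rk(\Theta f'). \]

We claim that $\rk(\Theta f')>0$ if $f'\colon M\to M'$ is nonzero. Choose a projection $M'\to C_yL(n)$ whose composition with $f'$ is nonzero. By adjunction we get a nonzero composition $C_y^*M\to C_y^*M'\to L(n)$, whose first arrow is $C_y^*f'$. Since $L$ is simple, $C_y^*f'$ is not radical. This proves the claim. Thus $\rk(\Theta f)\ge\rho\rk f$, with equality only if $f$ is split.

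For $z\in\LC$, the summands of $\Theta C_z$ outside $\LC$ lie in $\HC_{<\la}$ by \eqref{eq:A}, so they kill $\MC$. Hence
\[ \sum_{z\in\LC}\omega_z\rk(\Theta C_zf)=\sum_{y,z\in\LC}m_{yz}\omega_z\rk(C_yf)=\rho\sum_{y\in\LC}\omega_y\rk(C_yf). \]
So equality holds for every $C_zf$ with $z\in\LC$, and these morphisms are split. Finally, the objects $B$ such that $Bf$ is split for all $f$ are closed under sums, summands, shifts, and multiplication by $\HC$ on both sides. They therefore include all of $\HC_{\le\la}$.
\end{proof}

\begin{cor}\label{cor:split}
Let $B\in\HC_{\le\la}$.
\begin{enumerate}
\item For $Y\in K^b(\MC)$, the complex $BY$ is isomorphic in $K^b(\MC)$ to a complex with zero differential.
\item For $y\in\LC$, the module $BL_y$ lies in $\MC$.
\end{enumerate}
\end{cor}

\begin{proof}
The kernels and images of the differentials of $BY$ are direct summands, which gives (1). By Lemma \ref{lem:duflo}(3) and exactness, $BL_y$ is the image of a split morphism, which gives (2).
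\end{proof}

We will also use the following consequence of Lemma \ref{lem:duflo}(1) and (2).

\begin{lemma}\label{lem:min}
Let $X$ be a minimal complex over $\HC$ with no terms in cells strictly above $\la$. Then $XL$ is a minimal complex over $\MC$. Its terms are obtained from those of $X$ by replacing $C_z(n)$ with $K_z(n)$ for $z\in\LC$, and deleting the rest.
\end{lemma}

\begin{proof}
The description of the terms is (2). A non-isomorphism between indecomposable projectives is zero on tops, so by the naturality in (1) the differentials of $XL$ are radical.
\end{proof}

\section{The half twist and minimal ideals}\label{sec:ideals}

We choose $L$ once and for all for each left cell, so that $K_w$ is defined for all $w\in W$.

\subsection{Action of the half twist}

\begin{lemma}\label{lem:conj}
The functor $\sigma(X)=\HT\ot X\ot\HT^{-1}$ preserves $\HC$ and each $\HC_{\le\la}$, up to isomorphism.
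\end{lemma}

\begin{proof}
The braid relations give $\sigma(F_s)\cong F_{s'}$ with $s'=w_0sw_0$. The space $\Hom(\one(1)[-1],F_s)$ is one-dimensional, and the cone of a nonzero element is $B_s$. So $\sigma(B_s)\cong B_{s'}$. As $\sigma$ is monoidal and additive, it preserves $\HC$. It also preserves the ideal $\DC_{\le\la}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:HT} and of \eqref{eq:eigen}]
Let $z\in\LC\subset\la$ and $B=C_zC_z^*$. Since $C_z$ is a summand of $BC_z$, the module $K_z$ is a summand of $BK_z$. In $K^b(\MC)$ we have
\[ \HT\ot BK_z\cong\sigma(B)\ot(\HT\ot K_z), \]
which is isomorphic to a complex with zero differential, by Lemma \ref{lem:conj} and Corollary \ref{cor:split}. Its summand $\HT\ot K_z$ is indecomposable, because $\HT$ is invertible. By the Krull--Schmidt property,
\[ \HT\ot K_z\cong K_{z'}(n_z)[-i_z] \]
for some $z'\in\LC$ and some integers $n_z,i_z$. This holds in $K^b(\MC)$, and hence in $\DC$. Apply Lemma \ref{lem:min} to the minimal complex of $\HT\ot C_z$, whose terms are all $\le_Lz$. We find that it has a single term in $\LC$, namely $C_{z'}(n_z)$ in degree $i_z$. Its other terms lie in $\HC_{<\la}$ by \eqref{eq:A}. Also $i_z\ge0$, since $\HT$ lives in non-negative degrees.

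Now work in $K^b(\HC/\HC_{<\la})$, where $\HT\ot C_z\cong C_{z'}(n_z)[-i_z]$. Applying $\mathbb{D}$ and then tensoring with $\HT$ gives $\HT\ot C_{z'}\cong C_z(n_z)[-i_z]$. So $\Schu(z):=z'$ is an involution, and $n_{z'}=n_z$.

For any $y\in\la$, the object $C_y$ is a summand of some $B'C_zB''$ with $B',B''\in\HC$. The complex $\HT\ot B'C_zB''\cong\sigma(B')(\HT\ot C_z)B''$ is concentrated in degree $i_z$, so $i_y=i_z$. Finally, $H_{w_0}^2$ acts on the two-sided cell module by the diagonal matrix with entries $v^{2n_z}$. It commutes with all operators $m\mapsto hmh'$ with $h,h'\in\HB$, and one of these has a nonzero $(y,z)$ entry. So $n_y=n_z$.
\end{proof}

\subsection{Minimal ideals}

In the language of modules, $\KC_\la$ consists of the objects of $\DC_{\le\la}$ whose total cohomology is finite dimensional, with composition factors among the shifts of $L_y$, $y\ge\la$. By \eqref{eq:simple} and its mirror image, $\KC_\la$ is a thick ideal.

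\begin{proof}[Proof of Theorem \ref{thm:minimal}(2)]
For $z\in\la$ the object $K_z=C_z\ot L$ lies in the ideal $\DC_{\le\la}$, and hence in $\KC_\la$ by \eqref{eq:simple}. Conversely, any $X\in\KC_\la$ is a summand of $(XX^*)X$, and $XX^*\in\DC_{\le\la}$. Filter the first factor by its terms and the second by its composition factors. This puts $X$ in the thick subcategory generated by the $BL_y$ with $B\in\HC_{\le\la}$ and $y\ge\la$. If $y>\la$ then $BL_y=0$, by \eqref{eq:simple} and the stability of two-sided cells under inversion. If $y\in\la$ then $BL_y$ is a sum of shifts of objects $K_z$ with $z\in\la$, by Corollary \ref{cor:split}(2). We have already proven \eqref{eq:eigen}.
\end{proof}

\begin{lemma}\label{lem:generate}
Let $X$ be a minimal complex in a thick ideal $\IC$. Suppose that $X$ has a term $C_z(n)$ with $z\in\la$, and no terms in cells strictly above $\la$. Then $K_u\in\IC$ for all $u\sim_Lz$.
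\end{lemma}

\begin{proof}
Let $\LC$ be the left cell of $z$. By Lemma \ref{lem:min}, $Y=XL$ is a nonzero minimal complex over $\MC$, and it lies in $\IC$. Its differentials are radical, so its top cohomology surjects onto a shift of $L_y$ for some $y\in\LC$. Since $C_{y^{-1}}L_y\ne0$, the complex $C_{y^{-1}}Y$ has nonzero cohomology. By Corollary \ref{cor:split}(1), it is a nonzero direct sum of shifts of objects $K_u$, $u\in\LC$. So $\IC$ contains one such $K_u$. A shift of every other one is a summand of $\Theta K_u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minimal}(1)]
Let $0\ne X\in\KC_\la$, and let $L_y(n)$ be a simple quotient of its top cohomology. Then $C_y(n)$ occurs in the minimal complex of $X$. So $\la\le y\le\la$, and $X$ determines $\la$. Thus distinct $\KC_\la$ intersect in zero.

Let $\IC$ be a nonzero thick ideal. Take a nonzero minimal complex in $\IC$, and let $\la$ be maximal among the cells of its terms. By Lemma \ref{lem:generate}, the set $\Sigma=\{u\in\la\mid K_u\in\IC\}$ is nonempty. It is a union of left cells, as one sees from $\Theta K_u$. Suppose that $u\in\Sigma$ and $u'\sim_Ru$. By the mirror image of Lemma \ref{lem:duflo}(4), some module $K_uB$ with $B\in\HC$ surjects onto $L_{u'}$. This module lies in $\IC\cap\DC_{\le\la}$, and its minimal projective resolution contains $C_{u'}$. So $u'\in\Sigma$ by Lemma \ref{lem:generate}. Hence $\Sigma=\la$, and $\KC_\la\subset\IC$ by part (2).
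\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Balmer}]
Clearly $\PC_\la$ is a thick ideal. A thick ideal which does not contain $\KC_\la$ meets it in zero, and so lies in $\PC_\la$. Take $0\ne K\in\KC_\la$. Then $K^*\in\KC_\la$, being a summand of $K^*KK^*$. Also $KK^*K\ne0$, since it has $K$ as a summand. So $\KC_\la\ot\KC_\la\not\subset\PC_\la$, and it follows that $\PC_\la$ is prime.

We have $\KC_\mu\subset\PC_\la$ exactly when $\mu\ne\la$. So the $\PC_\la$ are pairwise incomparable, and their intersection contains no $\KC_\mu$ and is zero. As there are finitely many cells, every prime contains some $\PC_\la$.
\end{proof}

\subsection{Grothendieck groups}

The algebra $\mathbb{Q}(v)\ot\HB$ is split semisimple, and specializing characters at $v=1$ identifies its simple modules with $\Irr W$ \cite[Chapters 8 and 9]{GP}. Let $I_{\le\la}$, $I_{<\la}$ and $I_{\not\ge\la}$ be its ideals spanned by the $c_w$ in the indicated cells. Let $\HB_\la$ be the unique two-sided ideal with $I_{\le\la}=I_{<\la}\oplus\HB_\la$. It is the sum of the matrix blocks indexed by $\Fam(\la)$, and has dimension $|\la|$. The next lemma completes the proof of Theorem \ref{thm:minimal}.

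\begin{lemma}\label{lem:K0}
The classes $[K_z]$, $z\in\la$, form a basis of $\HB_\la$.
\end{lemma}

\begin{proof}
They lie in $I_{\le\la}$ and are killed by $I_{<\la}$, so they lie in $\HB_\la$. We show that they span it. By the Koszul complex, a nonzero multiple of each $c_w$ is the class of a finite dimensional module. So the $[L_y]$, $y\in W$, form a basis of $\mathbb{Q}(v)\ot\HB$. Those with $y\ge\la$ are killed by $I_{\not\ge\la}$, by \eqref{eq:simple}. By dimension they span the annihilator of $I_{\not\ge\la}$, which contains $\HB_\la$. Hence $\HB_\la=I_{\le\la}\HB_\la$ lies in the span of the $[BL_y]$ with $B\in\HC_{\le\la}$ and $y\ge\la$. We saw above that each such $BL_y$ is a sum of shifts of objects $K_z$, $z\in\la$.
\end{proof}

\section{Koszul duality}\label{sec:koszul}

Let $\bD^\vee$ be the analogue of $\bD$ for the dual root datum, and write $C_w^\vee$ and $c_w^\vee$ for the dual indecomposable objects and their classes. Put $\langle1\rangle=(-1)[1]$. We need only the following form of Koszul duality.

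\begin{thm}[\cite{AMRW,RV}]\label{thm:RV}
There is a $\Bbbk$-linear triangulated equivalence $\kappa\colon\bD^\vee\to\bD$ with
\[ \kappa\circ(1)\cong\langle1\rangle\circ\kappa,\qquad\kappa(\ov\Delta_w)\cong\ov\Delta_{w^{-1}},\qquad\kappa(\ov\nabla_w)\cong\ov\nabla_{w^{-1}}. \]
\end{thm}

This is the self-duality theorem of \cite{RV}, which applies to Cartan realizations satisfying Demazure surjectivity. There the source is defined by killing the left action of $R$. We have composed with the horizontal flip, which accounts for the inverses. Note that $\kappa^{-1}$ has the same three properties. On Grothendieck groups, $\kappa$ induces the ring anti-involution
\begin{equation}\label{eq:dagger}
\dagger\colon\HB\to\HB,\qquad v\mapsto-v^{-1},\quad H_w\mapsto H_{w^{-1}}.
\end{equation}

The category $\bD$ is not monoidal, so we begin by restating Theorem \ref{thm:minimal} in terms of autoequivalences of $\bD$.

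\subsection{Twisting functors}

Left multiplication by $F_s$ is an autoequivalence of $\bD$. Right multiplication also makes sense. The result is the analogue of Arkhipov's twisting functor.

\begin{lemma}\label{lem:twist}
There is a triangulated autoequivalence $G_s$ of $\bD$, commuting with $(1)$, such that $G_s(\ov Z)\cong\ov{ZF_s^{-1}}$ for all $Z\in\DC$.
\end{lemma}

\begin{proof}
By \eqref{eq:rouq} and \eqref{eq:filt}, the object $\ov\nabla_s$ has cohomology only in degree zero, so we may view it as a $\ov\Lambda$-module. Its graded endomorphism ring is $\Bbbk$, so left multiplication by a polynomial of positive degree is zero on it. Therefore the functor $C\mapsto C\ot\ov\nabla_s$, from $\HC$ to $\ov\Lambda$-modules, factors through $\ov\HC$. Applying it termwise gives a triangulated functor $G_s\colon\bD\to D^b(\ov\Lambda)=\bD$, with $G_s(\ov Z)\cong\ov{ZF_s^{-1}}$ naturally in $Z$.

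For $C,C'\in\HC$, the graded Hom complex from $CF_s^{-1}$ to $C'F_s^{-1}$ is a bounded complex of free right $R$-modules. Its cohomology is $\Hom^\bullet(C,C')$ in degree zero, with the right action of $R$ twisted by $s$. This is free, so taking cohomology commutes with $\ot_R\Bbbk$. It follows that $G_s$ is bijective on $\Hom^{\bullet\bullet}(\ov C,\ov{C'})$, and hence is fully faithful. Its image contains every $\ov C\cong G_s(\ov{CF_s})$, so it is an equivalence.
\end{proof}

\subsection{Stable subcategories}

Call a thick subcategory of $\bD$ \emph{stable} if it is preserved by $F_s^{\pm1}\ot(-)$ and by $G_s^{\pm1}$, for all $s\in S$. Let $\bD_{\le\la}$ and $\bD_{\not\ge\la}$ be the thick subcategories generated by the $\ov C_w$ in the indicated cells, and put
\begin{equation}\label{eq:N}
\NC_\la=\{X\in\bD_{\le\la}\mid\Hom(\bD_{\not\ge\la},X)=0\}.
\end{equation}
Let $\res\colon\bD\to\DC$ be restriction along $\Lambda\to\ov\Lambda$. It is right adjoint to $Z\mapsto\ov Z$, and it sends nonzero objects to nonzero objects.

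\begin{lemma}\label{lem:res}
For $X\in\bD$, the objects $X$ and $\ov{\res X}$ generate the same thick subcategory.
\end{lemma}

\begin{proof}
We have $\ov{\res X}=X\ot^L_{\ov\Lambda}(\ov\Lambda\ot^L_\Lambda\ov\Lambda)$. The Koszul complex shows that $\ov\Lambda\ot^L_\Lambda\ov\Lambda$ has finitely many nonzero cohomology bimodules, each a finite sum of shifts of $\ov\Lambda$. So $\ov{\res X}\in\thick(X)$.

Conversely, put $X_0=X$, and let $X_{j+1}$ be the cone of the counit $\ov{\res X_j}\to X_j$. By the first paragraph all $X_j$ lie in $\thick(X)$, so all $\ov{\res X_j}$ lie in $\thick(\ov{\res X})$. If $X_j$ has cohomology in degrees $\le m$, then so does $\ov{\res X_j}$, and the counit is an isomorphism on $H^m$. So $X_{j+1}$ has cohomology in degrees $\le m-1$. Since $X$ is a bounded complex of projectives, the composition $X\to X_j$ vanishes for large $j$. Then $X[1]$ is a summand of its cone, which lies in $\thick(\ov{\res X})$ by the octahedral axiom.
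\end{proof}

\begin{prop}\label{prop:N}
The thick subcategory $\NC_\la$ is generated by the image of $\KC_\la$. The $\NC_\la$ are nonzero, any two intersect in zero, and every nonzero stable subcategory of $\bD$ contains one of them.
\end{prop}

\begin{proof}
If $K\in\KC_\la$ and $y\not\ge\la$, the graded Hom complex from $C_y$ to $K$ is a bounded acyclic complex of free $R$-modules, and it stays acyclic after $\ot_R\Bbbk$. So $\ov K\in\NC_\la$. If $X\in\NC_\la$ then $\res X\in\KC_\la$, because $\res\ov C_w$ is a Koszul complex with terms built from $C_w$. With Lemma \ref{lem:res} and Theorem \ref{thm:minimal}, this proves everything but the last claim.

Let $\NC$ be stable and nonzero, and put $\IC=\{Z\in\DC\mid\ov Z\in\NC\}$. This thick subcategory is closed under multiplication by $F_s$ on both sides, by Lemma \ref{lem:twist}. By \eqref{eq:tri} the same holds for $B_s$, so $\IC$ is a thick ideal. It contains $\res\NC$ by Lemma \ref{lem:res}, so it is nonzero. Hence it contains some $\KC_\la$, and then $\NC_\la\subset\NC$.
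\end{proof}

\subsection{The bijection}

Put $T_w=\kappa(\ov{C_w^\vee})$. Theorem \ref{thm:RV} says nothing about how $\kappa$ interacts with our autoequivalences. We get around this by using that the terms of a rigid two-term complex are determined by its class, an observation familiar from silting theory \cite{AIR}.

\begin{lemma}\label{lem:twoterm}
Let $\Psi$ be one of the functors $F_s^{\pm1}\ot(-)$ or $G_s^{\pm1}$. Then $\Psi(T_w)$ lies in the thick subcategory generated by the $T_y$ with $y\le w$ in the two-sided preorder of $\Phi^\vee$.
\end{lemma}

\begin{proof}
For $J\subset\mathbb{Z}$, let $\mathcal{E}^\Delta_J$ be the closure under extensions and summands of the objects $\ov\Delta_x\langle n\rangle[-i]$ with $x\in W$, $n\in\mathbb{Z}$ and $i\in J$. Define $\mathcal{E}^\nabla_J$ similarly. By Theorem \ref{thm:RV} and \eqref{eq:filt} for $\Phi^\vee$, every $T_y$ lies in $\mathcal{E}^\Delta_{\{0\}}\cap\mathcal{E}^\nabla_{\{0\}}$.

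By \eqref{eq:tri}, the complex $F_s$ is an iterated extension of $F_s^{-1}$, $\one\langle-1\rangle$ and $\one\langle1\rangle[-1]$. For each $x$, one of $F_s\Delta_x$ and $F_s^{-1}\Delta_x$ is isomorphic to $\Delta_{sx}$. Hence $F_s\ov\Delta_x\in\mathcal{E}^\Delta_{\{0,1\}}$. Likewise $F_s^{-1}$ is an iterated extension of $F_s$, $\one\langle1\rangle$ and $\one\langle-1\rangle[1]$, so $F_s^{-1}\ov\Delta_x\in\mathcal{E}^\Delta_{\{-1,0\}}$. The same argument works for $\nabla$, and for multiplication on the right. Thus $Y=\Psi(T_w)$ lies in $\mathcal{E}^\Delta_J\cap\mathcal{E}^\nabla_J$, where $J$ consists of two consecutive integers. By \eqref{eq:rouq},
\[ \Hom(T_y\langle n\rangle[-i],Y)=0=\Hom(Y,T_y\langle n\rangle[-i])\qquad\text{for }i\notin J. \]
For a nonzero minimal complex, neither the inclusion of the last term nor the projection to the first term is null-homotopic. So the minimal complex of $\kappa^{-1}Y$ has the form $U\to U'$, in the two degrees $J$.

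Suppose $U$ and $U'$ had a common indecomposable summand. Its identity map would define a chain map $\kappa^{-1}Y\to\kappa^{-1}Y[1]$, which is not null-homotopic because the differential is radical. This is impossible, since $\Hom(Y,Y[1])\cong\Hom(T_w,T_w[1])=0$. So there is no cancellation in $[U]-[U']$. By \eqref{eq:dagger}, this class is, up to sign, $c_w^\vee H_s^{\pm1}$ or $H_s^{\pm1}c_w^\vee$. Therefore every indecomposable summand of $U\oplus U'$ is indexed by some $y\le w$.
\end{proof}

For a two-sided cell $\mu$ of $\Phi^\vee$, let $\NC_\mu^\vee\subset\bD^\vee$ be defined as in \eqref{eq:N}.

\begin{thm}\label{thm:koszul}
There is a unique bijection $\la\mapsto\la^\vee$ from the two-sided cells of $\Phi$ to those of $\Phi^\vee$ such that $\kappa$ restricts to an equivalence $\NC^\vee_{\la^\vee}\to\NC_\la$.
\end{thm}

\begin{proof}
Let $\mu$ be a two-sided cell of $\Phi^\vee$. By Lemma \ref{lem:twoterm}, both $\kappa(\bD^\vee_{\le\mu})$ and $\kappa(\bD^\vee_{\not\ge\mu})$ are stable. Stability is defined by a set of autoequivalences closed under inverses, so it passes to orthogonals and to intersections. Hence $\kappa(\NC^\vee_\mu)$ is stable, and it contains some $\NC_\la$ by Proposition \ref{prop:N}.

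The same argument applies to $\kappa^{-1}$, so $\kappa^{-1}(\NC_\la)$ contains some $\NC^\vee_{\mu'}$. Then $\NC^\vee_{\mu'}\subset\NC^\vee_\mu$, which forces $\mu'=\mu$ and $\kappa(\NC^\vee_\mu)=\NC_\la$. By symmetry every $\NC_\la$ arises in this way. On each side distinct cells give distinct subcategories, so we have a bijection.
\end{proof}

\subsection{Eigenvalues and families}\label{ss:eigen}

To compare the values of $\cb$, which the Grothendieck group sees only modulo $2$, we use that the inverse full twist is a Serre functor. This fact goes back to \cite{BBM}; see \cite{Sa} for a general version. We include the short proof of what we need.

\begin{lemma}\label{lem:serre}
For $Z\in\DC$ and $Y\in\bD$ we have $\dim\Hom(\ov Z,Y)=\dim\Hom(Y,\ov{Z\FT^{-1}})$.
\end{lemma}

\begin{proof}
Replacing $Y$ by $Z^*Y$ reduces us to the case $Z=\one$. Tensoring with $\HT$ gives
\[ \Hom^{\bullet\bullet}(\ov\nabla_w,\ov{\FT^{-1}})\cong\Hom^{\bullet\bullet}(\ov\Delta_{w_0w},\ov\nabla_{w_0}). \]
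By \eqref{eq:rouq} this is $\Bbbk$ in bidegree zero if $w=1$, and it is zero otherwise. The same is true of $\Hom^{\bullet\bullet}(\ov\one,\ov\nabla_w)$. So the composition pairing
\[ \Hom(\ov\one,Y)\times\Hom(Y,\ov{\FT^{-1}})\to\Hom(\ov\one,\ov{\FT^{-1}})=\Bbbk \]
is perfect when $Y$ is a shift of some $\ov\nabla_w$. These objects generate $\bD$, so by the five lemma it is always perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Say that $X\in\bD$ has \emph{type} $(n,m)$ if $\dim\Hom(X,Y)=\dim\Hom(Y,X(n)[m])$ for all $Y$. Suppose that $X$ has type $(n,m)$ and $X'$ has type $(n',m')$. Using the two conditions in turn, the bigraded dimension of $\Hom^{\bullet\bullet}(X,X')$ is invariant under translation by $(n'-n,m'-m)$. This space is finite dimensional. So if it is nonzero, the two types agree.

For $w\in\la$, let $K'_w$ be the horizontal flip of $K_w$. The flip fixes $\HT$, and it preserves $\KC_\la$ because $\la=\la^{-1}$. So the $K'_w$ generate $\KC_\la$, and $K'_w\FT^{-1}\cong K'_w(-2\xb(\la))[2\cb(\la)]$ by \eqref{eq:eigen}. By Proposition \ref{prop:N} and Lemma \ref{lem:serre}, $\NC_\la$ is generated by objects of type $(-2\xb(\la),2\cb(\la))$.

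Apply the same statement to $\la^\vee$, and transport it by $\kappa$, which turns $(n)[m]$ into $(-n)[m+n]$. We find that $\NC_\la$ contains a nonzero object of type $(2\xb(\la^\vee),2\cb(\la^\vee)-2\xb(\la^\vee))$. It receives a nonzero map from a shift of one of the generators above, so the two types agree. This is (2).
\end{proof}

Let $\chi_E$ be the character of $\mathbb{Q}(v)\ot\HB$ corresponding to $E\in\Irr W$. The Galois conjugation of \S\ref{sec:intro} is the ring automorphism $\epsilon$ which sends $v\mapsto-v$ and fixes each $v^{-\ell(w)}H_w$. Thus $\chi_{E^\epsilon}(H_w)=(-1)^{\ell(w)}\chi_E(H_w)|_{v\mapsto-v}$.

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (3)]
By Lemma \ref{lem:K0} and Proposition \ref{prop:N}, the classes of objects of $\NC_\la$ span $\HB_\la$. So $\dagger$ carries $\HB_\la$ onto the ideal $\HB_{\la^\vee}$ defined by the dual basis. It carries the block of $E$ to the block whose character is $H_w\mapsto\chi_E(H_{w^{-1}})|_{v\mapsto-v^{-1}}$. Setting $v=1$ shows that this is the block of $E^\epsilon\ot\sgn$. Hence
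\begin{equation}\label{eq:fam}
\Fam(\la^\vee)=\{E^\dagger\mid E\in\Fam(\la)\}.
\end{equation}
The degree of a morphism between Bott--Samelson objects has the parity of the sum of their lengths. It follows that $\epsilon(c_w)=(-1)^{\ell(w)}c_w$. So $\epsilon$ preserves $\HB_\la$, and $\Fam(\la)$ is stable under $E\mapsto E^\epsilon$. With \eqref{eq:fam}, this proves (1).

Let $f(\la)$ be the number of fixed points of $\Schu$ on $\la$. By Proposition \ref{prop:HT}, left multiplication by $H_{w_0}$ on $\HB_\la\cong I_{\le\la}/I_{<\la}$ has trace $(-1)^{\cb(\la)}v^{\xb(\la)}f(\la)$. Substituting $v\mapsto-v^{-1}$ gives the trace of right multiplication by $H_{w_0}$ on $\HB_{\la^\vee}$. On a product of matrix algebras, left and right multiplication have the same trace. So $f(\la^\vee)=f(\la)$.
\end{proof}

\section{Special representations}\label{sec:special}

In characteristic zero, Theorem \ref{thm:special} reflects the positivity of Joseph's Goldie rank polynomials \cite{Jo}. Here we obtain the required positivity from the reflection principle for Brownian motion.

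\subsection{A positive kernel}

Let $\mathfrak{a}$ be the real reflection representation of $W$, with an invariant inner product, and let $A\subset\mathfrak{a}$ be the open fundamental chamber. Let $V$ be the module of a left cell $\LC$, over $\mathbb{R}$ and at $v=1$, with its basis indexed by $\LC$. Each $c_w$, and in particular each $c_s=1+s$, acts on $V$ by a non-negative matrix.

\begin{lemma}\label{lem:kernel}
For $\xi,\eta\in A$, the element
\[ k(\xi,\eta)=\sum_{w\in W}e^{(\xi,w\eta)}\,w\in\mathbb{R}W \]
acts on $V$ by a non-negative matrix. Each entry is positive for almost all $(\xi,\eta)$.
\end{lemma}

\begin{proof}
Let $(X_t)_{0\le t\le1}$ be Brownian motion in $\mathfrak{a}$ started at $\xi$, and let $Y_t$ be the point of $\ov A$ in the orbit of $X_t$. Almost surely $X_1=uY_1$ for a unique $u\in W$. The density of $X_1$ at $w\eta$ is $e^{(\xi,w\eta)}$ times a positive factor independent of $w$. So $k(\xi,\eta)$ is a positive multiple of the conditional expectation of $u$ given $Y_1=\eta$. By continuity, it suffices to show that the conditional expectation of $u$ given the whole path $Y$ acts non-negatively.

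Almost surely $X$ avoids all intersections of two reflecting hyperplanes. Let $\tau_1$ be the first time that $Y$ meets a wall of $A$, and let $s_1\in S$ label that wall. Let $\tau_{i+1}$ be the first time after $\tau_i$ that $Y$ meets a wall other than the wall of $s_i$, and let $s_{i+1}$ label it. Only finitely many of these times, say $m$, occur before time $1$, since at an accumulation point $Y$ would lie on two walls. These data depend only on $Y$.

Just before time $\tau_i$ the path $X$ is in an open chamber $u_{i-1}A$. From then until $\tau_{i+1}$ it stays in $u_{i-1}\ov A\cup u_{i-1}s_i\ov A$. So, with $u_0=1$ and $u_m=u$, we have $u_i=u_{i-1}s_i^{e_i}$ for some $e_i\in\{0,1\}$. Reflect the part of $X$ after $\tau_i$ in the hyperplane containing $X_{\tau_i}$. By the strong Markov property this preserves the law of $X$. It fixes $Y$, changes $e_i$, and fixes the other $e_j$. Hence, given $Y$, the vector $(e_i)$ is uniformly distributed, and the conditional expectation of $u$ is
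\[ 2^{-m}(1+s_1)\cdots(1+s_m). \]
This acts non-negatively.

The functions $e^{(\xi,w\eta)}$ are linearly independent on $A\times A$, so the elements $k(\xi,\eta)$ span $\mathbb{R}W$. All entries of $\sum_wc_w$ on $V$ are positive, so no entry of $k$ vanishes identically. The entries are real analytic, and the last claim follows.
\end{proof}

\subsection{The minimal $b$-invariant}

We use Jentzsch's theorem \cite[Theorem V.6.6]{Sch}: if a compact integral operator on an $L^2$ space has an almost everywhere positive kernel, then its spectral radius is a simple eigenvalue, with an almost everywhere positive eigenfunction.

\begin{proof}[Proof of Theorem \ref{thm:special}]
Choose a left cell $\LC\subset\la$ whose module $V$ contains $E$. Let $\gamma$ be the standard Gaussian measure on $\mathfrak{a}$, fix $0<\theta<1$, and consider the Mehler operator on $L^2(\mathfrak{a},\gamma)$:
\[ Ug(\xi)=\int g\bigl(\theta\xi+\sqrt{1-\theta^2}\,\eta\bigr)\,d\gamma(\eta). \]
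It is compact, self-adjoint and $W$-equivariant. Its eigenvalues are the $\theta^n$ for $n\ge0$. The $n$-th eigenspace consists of Hermite polynomials, and is isomorphic to $S^n\mathfrak{a}$ as a representation of $W$. The integral kernel of $U$ is $e^{\theta'(\xi,\eta)}$ times a positive function of $|\xi|$ and $|\eta|$, where $\theta'=\theta/(1-\theta^2)$.

Let $U$ act on $W$-equivariant functions $\mathfrak{a}\to V$. Restriction to $A$ identifies this space with $L^2(A\times\LC)$, and the kernel becomes a positive multiple of the matrix $k(\theta'\xi,\eta)$. By Lemma \ref{lem:kernel}, Jentzsch's theorem applies. The spectral radius is $\theta^n$, where $n$ is minimal with $(S^n\mathfrak{a}\ot V)^W\ne0$, and so this space is one-dimensional. Thus $V$ has exactly one irreducible summand $E'$ with $b(E')=n$, and all its other constituents have $b>n$.

The positive eigenfunction takes values in $E'$, so $E'$ contains a vector with positive coordinates. Applying normalized powers of $\sum_wc_w$ to this vector and passing to the limit, we find that $E'$ contains the Perron--Frobenius eigenvector. Hence $E'=E_\la$.
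\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $N$ be the number of reflections, and let $\omega_E$ be the scalar by which their sum acts on $E$. Let $P_E(q)$ be the fake degree of $E$, whose lowest exponent is $b(E)$. We use three known facts. First, $H_{w_0}^2$ acts in the block of $E$ by $v^{-2\omega_E}$ \cite[Theorem 9.2.2]{GP}. Second, $P_{E\ot\sgn}(q)=q^NP_E(q^{-1})$, by Poincar\'e duality for the coinvariant algebra. Third,
\[ P_{E^\epsilon}(q)=q^{N-\omega_E}P_E(q^{-1}), \]
by Beynon and Lusztig \cite{BL} and Opdam \cite{O}.

The last two facts give $P_{E^\dagger}(q)=q^{\omega_E}P_E(q)$. The first, with Proposition \ref{prop:HT}, gives $\omega_E=-\xb(\la)$ for all $E\in\Fam(\la)$. So the bijection $E\mapsto E^\dagger$ of \eqref{eq:fam} changes every $b$-invariant by the same amount:
\[ b(E^\dagger)=b(E)-\xb(\la). \]
It therefore matches the members of $\Fam(\la)$ and $\Fam(\la^\vee)$ with minimal $b$-invariant. By Theorem \ref{thm:special}, these are $E_\la$ and $E_{\la^\vee}$. They have the same dimension, so $\la$ and $\la^\vee$ contain equally many left cells.
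\end{proof}

\end{document}
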